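\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of the asymptotics for generalized integer partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p_f(n)$ be the coefficients of $\prod_{m\geq 1}(1-q^m)^{-f(m)}$, where $f\geq 0$. Onggarbay and Yeliussizov recently found the asymptotics of $p_f(n)$ when the Dirichlet series of $f$ has a dominant pole of any order and possibly infinitely many complex poles. We give a short proof of their saddle-point formula and of its explicit form in terms of generalized Lambert functions. One elementary inequality bounds the Cauchy integrand on the whole circle, and dominated convergence then gives the result. The proof needs no Tauberian theorem, no Diophantine approximation, no cut-off between major and minor arcs, and no comparison of the exact saddle point with an approximate one. It also replaces the arithmetic hypothesis of the theorem by the necessary condition that the support of $f$ have greatest common divisor $1$.
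\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The formula $p(n)\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$ of Hardy and Ramanujan \cite{HR} is the model for many results on the coefficients of products
\[
\prod_{m\geq1}(1-q^m)^{-f(m)}=\sum_{n\geq0}p_f(n)q^n .
\]
Meinardus \cite{Mei} showed how to read off their growth from the Dirichlet series $D(s):=\sum_{m\geq1}f(m)m^{-s}$, given an estimate that makes the product small away from $q=1$. Debruyne and Tenenbaum \cite{DT} derived such an estimate from an arithmetic hypothesis when $f$ is an indicator function. Bridges, Brindle, Bringmann and Franke \cite{BBBF} carried this over to integer weights and several simple poles. Onggarbay and Yeliussizov \cite{OY} then treated real weights, poles of any order, and complex poles.

\subsection{Synopsis of main results}
We reprove the main theorem of \cite{OY} in both of its forms: the explicit formula \cite[Theorem~1.1]{OY} and the saddle-point formula \cite[Theorem~2.1]{OY}. They appear below under the same numbers, with the same conclusions and a weaker arithmetic hypothesis. The simplification comes from Lemma~\ref{lem:key}. No result of \cite{OY}, or any other result on partitions, is used in the proof.

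\subsection{Weights and conditions}
Throughout, $f:\mathbb N\to[0,\infty)$ is not identically zero, $D(s)$ converges in some half-plane, and
\[
\Lambda:=\{m:f(m)>0\},\qquad P(\tau):=\prod_{m\geq1}(1-e^{-m\tau})^{-f(m)},\qquad \Psi(\tau):=\log P(\tau)\qquad(\Re\tau>0).
\]
The hypotheses of \cite{OY} are the following.
\begin{enumerate}
\item[(A1)] For some $\varepsilon\in(0,1)$, $D$ continues meromorphically to $\Re s\geq-\varepsilon$. It has finitely many real poles there, and the largest one, $\alpha$, is positive. The real parts of the non-real poles have supremum less than $\alpha$. We write $k$ for the order of the pole $\alpha$, and $A(\alpha,k):=\lim_{s\to\alpha}(s-\alpha)^kD(s)\neq0$.
\item[(A2)] There are $\sigma_0\in(0,\alpha)$, $a<\pi/2$ and $T_j\to\infty$ as follows. All poles other than $\alpha$ lie in $\Re s<\sigma_0$. The function $D$ is free of poles and satisfies $D(s)\ll e^{a|\Im s|}$ on the lines $\Re s=-\varepsilon$ and $\Re s=\sigma_0$. For each $c>\alpha$, the same holds on the segments $[-\varepsilon,c]\pm iT_j$, uniformly in $j$.
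\item[(A3)] For some $M_0>\alpha/2$ and every prime $p$, one has $\sum_{p\nmid m}f(m)\geq M_0$.
\end{enumerate}
We use only the following consequence of (A3).
\begin{enumerate}
\item[(A3$'$)] $\gcd\Lambda=1$.
\end{enumerate}
This cannot be dropped, since $p_f(n)=0$ unless $\gcd\Lambda$ divides $n$.

\subsection{The explicit formulas}
Put $M(z):=\Gamma(z)\zeta(z+1)D(z)$, and let $F(\alpha,\nu)$ be the coefficient of $(z-\alpha)^{-\nu-1}$ in its Laurent series at $\alpha$. Following \cite{OY}, set
\[
Q_0(u):=\sum_{\nu=0}^{k-1}\frac{F(\alpha,\nu)}{\nu!}u^\nu,\qquad Q_{\ell+1}:=(\alpha+\ell)Q_\ell+Q_\ell',
\]
\[
C:=\frac{\alpha(1+\alpha)A(\alpha,k)\Gamma(\alpha)\zeta(1+\alpha)}{(k-1)!},\qquad
\Delta(\rho):=\lim_{j\to\infty}\sum_{\substack{\beta\neq\alpha\\ |\Im\beta|<T_j}}\operatorname*{Res}_{z=\beta}M(z)\rho^{-z}.
\]
Here $\beta$ runs over the poles of $M$ in $\Re z>-\varepsilon$. The limit exists by Lemma~\ref{lem:mellin}.

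\begin{theorem}\label{thm:explicit}
Suppose that (A1), (A2) and (A3$'$) hold, with $\sigma_0<\alpha/2$. Let $n\to\infty$.
\begin{enumerate}
\item[(i)] For $k=1$, put $\rho_\alpha:=\big(\frac{C}{(1+\alpha)n}\big)^{1/(1+\alpha)}$. Then
\[
p_f(n)\sim\frac{\exp\Big\{\big(1+\frac1\alpha\big)\big(\frac C{1+\alpha}\big)^{\frac1{1+\alpha}}n^{\frac\alpha{1+\alpha}}+\Delta(\rho_\alpha)\Big\}}{\sqrt{2\pi C\rho_\alpha^{-2-\alpha}}}.
\]
\item[(ii)] For $k=2$, let $W$ be the inverse of $w\mapsto we^w$ on $[0,\infty)$, and put
\[
\kappa:=\frac{F(\alpha,0)}{F(\alpha,1)}+\frac1\alpha,\qquad
v_n:=W\Big(\frac{(1+\alpha)^2e^{(1+\alpha)\kappa}}{C}\,n\Big),\qquad
\rho_\alpha:=\Big(\frac{Cv_n}{(1+\alpha)^2n}\Big)^{\frac1{1+\alpha}}.
\]
Then
\[
p_f(n)\sim\frac{\exp\Big\{\frac1\alpha(1+\alpha)^{\frac{\alpha-1}{1+\alpha}}C^{\frac1{1+\alpha}}\big(v_n-\frac1\alpha\big)\big(\frac n{v_n}\big)^{\frac\alpha{1+\alpha}}+\Delta(\rho_\alpha)\Big\}}{\sqrt{2\pi\frac{C(v_n+1)}{1+\alpha}\rho_\alpha^{-2-\alpha}}}.
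\]
\item[(iii)] For $k\geq3$, let $\mathcal H_k(w)$ be $e^w$ times the monic polynomial $\frac{(1+\alpha)^k}{C}Q_1\big(\frac w{1+\alpha}\big)$, and put $y_n:=(1+\alpha)^kn/C$. Let $w_n$ be the largest real root of the generalized Lambert equation $\mathcal H_k(w)=y_n$, and put $\rho_\alpha:=e^{-w_n/(1+\alpha)}$. Then
\[
p_f(n)\sim\frac{\exp\Big\{e^{\frac{\alpha w_n}{1+\alpha}}(Q_0+Q_1)\big(\frac{w_n}{1+\alpha}\big)+\Delta(\rho_\alpha)\Big\}}{\sqrt{2\pi\,Q_2\big(\frac{w_n}{1+\alpha}\big)\rho_\alpha^{-2-\alpha}}},
\]
and $w_n=\log y_n-(k-1)\log\log y_n+O(\log\log y_n/\log y_n)$.
\end{enumerate}
In each case, if $D$ is regular at $0$, then the term of $\Delta(\rho_\alpha)$ coming from $z=0$ is $D(0)\log\rho_\alpha^{-1}+D'(0)$.
\end{theorem}

\subsection{Plan of the proof}
Section~\ref{sec:results} states the saddle-point formula and a version of it that holds on every circle $|q|=e^{-\rho}$ with $\rho$ small. Section~\ref{sec:gf} contains the standard Mellin computation of $\Psi$ on the real axis.

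The main step is in Section~\ref{sec:contributions}. We cut the circle into a fixed number $N$ of equal arcs, centred at the $N$-th roots of unity, and treat all of them alike. At angular distance $|\theta|$ from a centre we bound the integrand in two ways. The first bound keeps only the factors of the product with $m\mid N$. The second uses the fact that $|P(\rho+it)|/P(\rho)$ increases with $\rho$, so that $\rho$ may be enlarged to size $|\theta|$, where Taylor's formula is effective. The geometric mean of the two bounds is an integrable majorant.

In Section~\ref{sec:proofs} the two main theorems follow by choosing $\rho$. Sections~\ref{sec:examples} and~\ref{sec:remarks} are complements and are not needed for the proof.

\subsection{Comparison with previous works}
The minor arc estimate \cite[Lemma~4.4]{OY} adapts \cite[Lemma~3.1]{DT}, as does \cite[Lemma~3.1]{BBBF}. It uses the theorems of Landau and Delange to bound the weight of dyadic intervals from below, applies Dirichlet's approximation theorem, and distinguishes four ranges of the angle. The major arc is treated separately, and \cite[Sections~5.1--5.2]{OY} then passes from the exact saddle point to $\rho_\alpha$. Lemma~\ref{lem:key} and dominated convergence replace all of these steps.

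The threshold $\alpha/2$ in (A3) arises because the peaks at roots of unity other than $1$ are estimated as if they had width $\rho$. Lemma~\ref{lem:key} shows that they are no wider than the main peak, and this is why (A3$'$) suffices. For the indicator weights of \cite{DT} the two conditions are equivalent, since $\alpha\leq1$ there.

The framework around Lemma~\ref{lem:key} is known. The Mellin argument is that of Meinardus \cite{Mei}. Identity \eqref{eq:product} is also the starting point of \cite{DT}, and the inequality $|\sin Ny|\leq N|\sin y|$ is a familiar tool for characteristic functions. Gaussian estimates for all coefficients at once are due to Hayman \cite{Hay}. B\'aez-Duarte \cite{BD} obtained them from the $L^1$ convergence of characteristic functions and used them to substitute an approximate saddle point. We follow him on both points; see \cite{FM} for a recent account.

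In related work on local limit theorems, the decay of the integrand comes from a hypothesis on a trigonometric sum \cite{GSE}, from a non-concentration hypothesis along progressions \cite{Yak}, or from a Diophantine estimate special to the weights \cite{FM}. General saddle-point formulas for partitions go back to Roth and Szekeres \cite{RS}. Richmond gave such formulas for non-negative weights \cite{Ri75} and under weak arithmetic conditions \cite{Ri76}. We have not compared his hypotheses with ours in detail, and we claim no priority for the statement of Theorem~\ref{thm:local}. Our contribution is its proof through Lemma~\ref{lem:key}, which we have not seen elsewhere.

\subsection{Notation}
Both $X\ll Y$ and $X=O(Y)$ mean that $|X|\leq cY$ for a constant $c$. Such constants may depend on $f$ and on fixed parameters such as $K$, $N$ and $\ell$. They never depend on $\rho$, on $n$, or on a variable of integration.

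\section{The saddle-point formula and a uniform version}\label{sec:results}

The function $-\Psi'(\rho)=\sum_m mf(m)/(e^{m\rho}-1)$ decreases continuously and strictly from $\infty$ to $0$ on $(0,\infty)$. So $\Psi'(\rho)+n=0$ has exactly one positive root $\rho_n$ for each $n\geq1$, and $\rho_n\to0$.

\begin{theorem}\label{thm:saddle}
Suppose that (A1), (A2) and (A3$'$) hold, with any $\sigma_0\in(0,\alpha)$. Then, with $\rho=\rho_n$,
\begin{equation}\label{eq:saddle}
p_f(n)\sim\frac{e^{\rho n}P(\rho)}{\sqrt{2\pi\Psi''(\rho)}},\qquad n\to\infty.
\end{equation}
\end{theorem}

Theorems~\ref{thm:explicit} and~\ref{thm:saddle} both follow from the next statement, which does not involve the poles of $D$.

\begin{theorem}\label{thm:local}
Suppose that $\gcd\Lambda=1$ and that, for some $K>0$,
\begin{equation}\label{eq:regular}
\sum_{m\geq1}f(m)=\infty,\qquad r|\Psi'''(r)|\leq K\Psi''(r)\quad(0<r\leq1).
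\end{equation}
Then, as $\rho\to0^+$, uniformly in the integer $n\geq0$,
\[
p_f(n)=\frac{e^{\rho n}P(\rho)}{\sqrt{2\pi\Psi''(\rho)}}\Big(e^{-\xi^2/2}+o(1)\Big),\qquad
\xi:=\frac{n+\Psi'(\rho)}{\sqrt{\Psi''(\rho)}}.
\]
In particular, \eqref{eq:saddle} holds for every choice of $\rho=\rho(n)\to0^+$ for which $\xi\to0$.
\end{theorem}

\section{Analysis of the generating function}\label{sec:gf}

\subsection{Elementary identities}
Expanding the logarithms gives
\begin{equation}\label{eq:series}
\Psi(\tau)=\sum_{m\geq1}b_me^{-m\tau},\qquad b_m:=\sum_{d\mid m}\frac{f(m/d)}{d}\geq0.
\end{equation}
Hence $(-1)^\ell\Psi^{(\ell)}(\rho)=\sum_m m^\ell b_me^{-m\rho}>0$ for $\rho>0$. Differentiating the logarithm of each factor of $P$ twice gives
\begin{equation}\label{eq:variance}
\rho^2\Psi''(\rho)=\sum_{m\geq1}f(m)\Big(\frac{m\rho/2}{\sinh(m\rho/2)}\Big)^2.
\end{equation}
For real $t$ put $\varphi_\rho(t):=P(\rho+it)/P(\rho)$. Since $|1-e^{-x-iy}|^2=4e^{-x}\big(\sinh^2\frac x2+\sin^2\frac y2\big)$, we have
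\begin{equation}\label{eq:product}
|\varphi_\rho(t)|=\prod_{m\geq1}\Big(1+\frac{\sin^2(mt/2)}{\sinh^2(m\rho/2)}\Big)^{-f(m)/2},
\end{equation}
where no factor exceeds $1$.

\subsection{The Mellin integral}

\begin{lemma}\label{lem:mellin}
Suppose that (A1) and (A2) hold. Let $0<\rho\leq1$, $u:=\log\rho^{-1}$ and $\ell\geq0$. Then the limit defining $\Delta(\rho)$ exists, and
\begin{align}
\Psi(\rho)&=\rho^{-\alpha}Q_0(u)+\Delta(\rho)+O(\rho^\varepsilon),\label{eq:psi}\\
(-1)^\ell\Psi^{(\ell)}(\rho)&=\rho^{-\alpha-\ell}Q_\ell(u)+O(\rho^{-\sigma_0-\ell}).\label{eq:derivatives}
\end{align}
\end{lemma}

\begin{proof}
Take $c>\alpha$ so large that the series $D(c)$ converges. On $\Re z=c$ we have $\sum_m b_mm^{-z}=\zeta(z+1)D(z)$, with absolute convergence. Inserting $e^{-x}=\frac1{2\pi i}\int_{\Re z=c}\Gamma(z)x^{-z}\,dz$ in \eqref{eq:series} therefore gives
\[
\Psi(\rho)=\frac1{2\pi i}\int_{\Re z=c}M(z)\rho^{-z}\,dz.
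\]
By Stirling's formula, the polynomial growth of $\zeta$ in vertical strips, and (A2), $M(z)$ decays exponentially in $|\Im z|$ on the lines $\Re z=-\varepsilon,\sigma_0,c$ and on the segments $[-\varepsilon,c]\pm iT_j$. So we may move the line of integration to the left, using rectangles with horizontal sides at heights $\pm T_j$. As $\rho^{-z}=\rho^{-\alpha}e^{(z-\alpha)u}$, the residue at $\alpha$ is $\rho^{-\alpha}Q_0(u)$.

Moving to $\Re z=-\varepsilon$, where $|\rho^{-z}|=\rho^\varepsilon$, proves the existence of $\Delta(\rho)$ and \eqref{eq:psi}. Moving to $\Re z=\sigma_0$ crosses only the pole $\alpha$, so
\[
\Psi(\rho)=\rho^{-\alpha}Q_0(u)+\frac1{2\pi i}\int_{\Re z=\sigma_0}M(z)\rho^{-z}\,dz.
\]
Apply $(-d/d\rho)^\ell$. The first term becomes $\rho^{-\alpha-\ell}Q_\ell(u)$, by the recursion defining $Q_\ell$. The exponential decay of $M$ allows differentiation under the integral sign, and the second term becomes $O(\rho^{-\sigma_0-\ell})$.
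\end{proof}

\begin{corollary}\label{cor:regular}
Conditions (A1) and (A2) imply $C>0$ and \eqref{eq:regular}.
\end{corollary}

\begin{proof}
The $Q_\ell$ are real polynomials of degree $k-1$. The leading coefficients of $Q_0$, $Q_1$, $Q_2$, $Q_3$ are
\begin{equation}\label{eq:leading}
\frac C{\alpha(1+\alpha)},\qquad\frac C{1+\alpha},\qquad C,\qquad(2+\alpha)C,
\end{equation}
and $C\neq0$. Since $\Psi''>0$, \eqref{eq:derivatives} forces $C>0$. It also shows that the continuous function $r|\Psi'''(r)|/\Psi''(r)$ tends to $2+\alpha$ as $r\to0^+$, so this function is bounded on $(0,1]$. Finally, if $\sum f(m)$ were finite, $D$ would have no pole in $\Re s>0$.
\end{proof}

\section{Analysis of contributions}\label{sec:contributions}

In this section we assume only the hypotheses of Theorem~\ref{thm:local}. Since $\sum f(m)=\infty$, we can fix $N\in\mathbb N$, for instance a large factorial, with
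\[
\sum_{m\mid N}f(m)\geq2K.
\]

\subsection{A bound on the whole circle}

\begin{lemma}\label{lem:key}
Let $0<\rho\leq1$, and let $t=2\pi j/N+\theta$ with $j\in\mathbb Z$ and $|\theta|\leq\pi/N$. Then
\[
|\varphi_\rho(t)|\ll\frac1{1+\theta^2\Psi''(\rho)}.
\]
\end{lemma}

\begin{proof}
As $|\varphi_\rho|\leq1$, it is enough to prove $|\varphi_\rho(t)|\ll1/(\theta^2\Psi''(\rho))$ for $\theta\neq0$. We use two facts: $|\sin dy|\leq d|\sin y|$ for $d\in\mathbb N$ and real $y$, and $x^K\Psi''(x)$ is non-decreasing on $(0,1]$, by \eqref{eq:regular}. Put
\[
r:=\max(\rho,\,KN|\theta|).
\]

The first bound is
\begin{equation}\label{eq:first}
|\varphi_\rho(t)|\ll(\rho/r)^{2K}.
\end{equation}
This is trivial if $r=\rho$. Otherwise, for $m\mid N$ we have $\sinh(m\rho/2)\ll\rho$ and
\[
|\sin(mt/2)|\geq\frac mN|\sin(Nt/2)|=\frac mN|\sin(N\theta/2)|\geq\frac{m|\theta|}\pi\gg r.
\]
So the $m$-th factor of \eqref{eq:product} is $\ll(\rho/r)^{f(m)}$, and the choice of $N$ gives \eqref{eq:first}. If $r>1$, then \eqref{eq:first} yields $|\varphi_\rho(t)|\ll\rho^K\leq\Psi''(1)/\Psi''(\rho)$, which suffices because $|\theta|\leq\pi$. We may therefore assume $r\leq1$.

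For the second bound, note that every $m\geq1$ satisfies
\[
1-\cos mt\geq\frac{1-\cos mNt}{N^2}=\frac{1-\cos mN\theta}{N^2}\geq\frac{m^2\theta^2}2-\frac{Nm^3|\theta|^3}6.
\]
Using \eqref{eq:series}, $\rho\leq r$, this inequality, and finally \eqref{eq:regular} with $N|\theta|\leq r/K$, we get
\begin{align*}
-\log|\varphi_\rho(t)|=\sum_{m\geq1}b_me^{-m\rho}(1-\cos mt)&\geq\sum_{m\geq1}b_me^{-mr}(1-\cos mt)\\
&\geq\frac{\theta^2}2\Psi''(r)-\frac{N|\theta|^3}6|\Psi'''(r)|\geq\frac{\theta^2}3\Psi''(r).
\end{align*}
Since $e^{-v/3}\ll v^{-2}$ for $v>0$, it follows that
\begin{equation}\label{eq:second}
|\varphi_\rho(t)|\ll\big(\theta^2\Psi''(r)\big)^{-2}.
\end{equation}

The geometric mean of \eqref{eq:first} and \eqref{eq:second} is
\[
|\varphi_\rho(t)|\ll\frac{\rho^K}{\theta^2\,r^K\Psi''(r)}\leq\frac1{\theta^2\Psi''(\rho)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
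Put $B:=\sqrt{\Psi''(\rho)}$. By \eqref{eq:variance} and $\sum f(m)=\infty$, we have $\rho B\to\infty$ as $\rho\to0^+$. For $0\leq j<N$ define
\[
G_j(x):=\varphi_\rho\Big(\frac{2\pi j}N+\frac xB\Big)e^{-ix\Psi'(\rho)/B}\quad\text{if }|x|\leq\frac{\pi B}N,\qquad G_j(x):=0\quad\text{otherwise}.
\]
These functions do not depend on $n$, and $|G_j(x)|\ll1/(1+x^2)$ by Lemma~\ref{lem:key}. In Cauchy's formula
\[
p_f(n)=\frac{e^{\rho n}P(\rho)}{2\pi}\int_{-\pi/N}^{2\pi-\pi/N}\varphi_\rho(t)e^{int}\,dt,
\]
substitute $t=2\pi j/N+x/B$ on the arc $|t-2\pi j/N|\leq\pi/N$. This gives
\begin{equation}\label{eq:cauchy}
p_f(n)=\frac{e^{\rho n}P(\rho)}{2\pi B}\sum_{j=0}^{N-1}e^{2\pi ijn/N}\int_{\mathbb R}G_j(x)e^{i\xi x}\,dx.
\end{equation}

Fix $x$ and let $\rho\to0^+$. By \eqref{eq:series} and $e^{-iy}-1+iy=-y^2/2+O(|y|^3)$, valid for all real $y$,
\[
G_0(x)=\exp\sum_{m\geq1}b_me^{-m\rho}\Big(e^{-imx/B}-1+\frac{imx}B\Big)=\exp\Big(-\frac{x^2}2+O\Big(\frac{|x|^3|\Psi'''(\rho)|}{B^3}\Big)\Big).
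\]
Since $|\Psi'''(\rho)|/B^3\leq K/(\rho B)\to0$, we get $G_0(x)\to e^{-x^2/2}$.

If $0<j<N$, then some $m\in\Lambda$ is not divisible by $N/\gcd(j,N)$, because $\gcd\Lambda=1$. For this $m$ and $t=2\pi j/N+x/B$ we have $\sin(mt/2)\to\sin(\pi mj/N)\neq0$, while $\sinh(m\rho/2)\to0$. So the $m$-th factor of \eqref{eq:product} tends to $0$, and $G_j(x)\to0$.

By dominated convergence, these limits hold in $L^1(\mathbb R)$. Hence, uniformly in $n$, the sum in \eqref{eq:cauchy} equals
\[
\int_{\mathbb R}e^{-x^2/2+i\xi x}\,dx+o(1)=\sqrt{2\pi}\,e^{-\xi^2/2}+o(1).
\]
This proves the theorem. \qed

\section{Proofs of the main results}\label{sec:proofs}

By Corollary~\ref{cor:regular}, Theorem~\ref{thm:local} applies under (A1), (A2) and (A3$'$).

\subsection{Proof of Theorem~\ref{thm:saddle}}
Take $\rho=\rho_n$ in Theorem~\ref{thm:local}, so that $\xi=0$. \qed

\subsection{Proof of Theorem~\ref{thm:explicit}}
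Write $u=\log\rho^{-1}$ and consider the equation
\begin{equation}\label{eq:dominant}
\rho^{-\alpha-1}Q_1(u)=n.
\end{equation}
Its left side is continuous and tends to $+\infty$ as $\rho\to0^+$, since $C>0$. So for large $n$ there is a smallest positive root $\rho$, and it tends to $0$. At this root, \eqref{eq:derivatives} gives $n+\Psi'(\rho)\ll\rho^{-\sigma_0-1}$ and $\Psi''(\rho)\sim\rho^{-\alpha-2}Q_2(u)\gg\rho^{-\alpha-2}$. Therefore $\xi\ll\rho^{\alpha/2-\sigma_0}\to0$. Theorem~\ref{thm:local}, \eqref{eq:psi} and $n\rho=\rho^{-\alpha}Q_1(u)$ now give
\begin{equation}\label{eq:general}
p_f(n)\sim\frac{\exp\big\{\rho^{-\alpha}(Q_0+Q_1)(u)+\Delta(\rho)\big\}}{\sqrt{2\pi\rho^{-\alpha-2}Q_2(u)}}.
\end{equation}
It remains to solve \eqref{eq:dominant} and substitute, using \eqref{eq:leading}.

(i) For $k=1$ we have $Q_1=C/(1+\alpha)$, $Q_0+Q_1=(1+1/\alpha)Q_1$ and $Q_2=C$. So $\rho=\rho_\alpha$, and \eqref{eq:general} is the stated formula.

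(ii) For $k=2$ we have $Q_0(u)=\frac C{\alpha(1+\alpha)}\big(u+\kappa-\frac1\alpha\big)$. With $v:=(1+\alpha)(u+\kappa)$, the recursion gives
\[
Q_1(u)=\frac{Cv}{(1+\alpha)^2},\qquad(Q_0+Q_1)(u)=\frac{C(v-1/\alpha)}{\alpha(1+\alpha)},\qquad Q_2(u)=\frac{C(v+1)}{1+\alpha}.
\]
Since $\rho^{-\alpha-1}=e^{v-(1+\alpha)\kappa}$, equation \eqref{eq:dominant} reads $ve^v=(1+\alpha)^2e^{(1+\alpha)\kappa}n/C$. Hence $v=v_n$, and $\rho=(Q_1(u)/n)^{1/(1+\alpha)}=\rho_\alpha$. Inserting these values in \eqref{eq:general} gives the stated formula.

(iii) With $w:=(1+\alpha)u$, equation \eqref{eq:dominant} reads $\mathcal H_k(w)=y_n$, and the smallest $\rho$ corresponds to the largest $w$. So $\rho=\rho_\alpha$, and \eqref{eq:general} is the stated formula. As $w_n\to\infty$, taking logarithms gives
\[
w_n+(k-1)\log w_n+O(1/w_n)=\log y_n.
\]
Thus $w_n\sim\log y_n$, then $w_n=\log y_n+O(\log\log y_n)$, and then $\log w_n=\log\log y_n+O(\log\log y_n/\log y_n)$. Substituting this in the last display gives the expansion of $w_n$.

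Finally, near $z=0$ we have $\Gamma(z)\zeta(z+1)=(z^{-1}-\gamma+O(z))(z^{-1}+\gamma+O(z))=z^{-2}+O(1)$. If $D$ is regular at $0$, the residue of $M(z)\rho^{-z}$ there is thus the derivative of $D(z)\rho^{-z}$ at $0$, namely $D'(0)+D(0)\log\rho^{-1}$. \qed

\section{Examples}\label{sec:examples}

Theorems~\ref{thm:explicit} and~\ref{thm:saddle} cover every weight to which their counterparts in \cite{OY} apply. We add two cases outside (A1)--(A3).

\subsection{A weight that violates (A3)}
Let $f(1)=1$ and $f(2m)=m$, and let $f$ vanish at the other odd integers. Then $D(s)=1+2^{-s}\zeta(s-1)$ satisfies (A1) and (A2) with $\alpha=2$, $k=1$ and any $\sigma_0\in(0,2)$. The odd integers carry total weight $1=\alpha/2$, so (A3) fails. Theorem~\ref{thm:explicit}(i) still applies.

\subsection{Doubling weights and ordered factorizations}
Suppose that $S(x):=\sum_{m\leq x}f(m)$ is unbounded and that $S(2x)\leq dS(x)$ for some $d$ and all large $x$. By \eqref{eq:variance}, $r^2\Psi''(r)\gg S(1/r)$. One more differentiation and a dyadic decomposition give, for small $r$,
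\[
r^3|\Psi'''(r)|=2\sum_{m\geq1}f(m)\frac{(mr/2)^3\cosh(mr/2)}{\sinh^3(mr/2)}\ll\sum_{m\geq1}f(m)e^{-mr/2}\leq S(1/r)\Big(1+\sum_{i\geq0}d^{\,i+1}e^{-2^{i-1}}\Big).
\]
So \eqref{eq:regular} holds, and \eqref{eq:saddle} is valid at $\rho=\rho_n$ whenever $\gcd\Lambda=1$.

For example, let $f(m)$ count the ordered factorizations of $m$, with $f(1)=1$. Kalm\'ar \cite{Kal} proved that $S(x)\sim x^\alpha/(\alpha|\zeta'(\alpha)|)$, where $\alpha>1$ solves $\zeta(\alpha)=2$. Condition (A1) fails for this weight, and \cite[Section~6.12]{OY} obtains only the asymptotics of $\log p_f(n)$. The argument above gives \eqref{eq:saddle}, although it does not make $\rho_n$ explicit.

\section{Some further remarks}\label{sec:remarks}

\subsection{}
The two main theorems assert no rate of convergence, but \cite[Corollary~4.12]{OY} gives one under (A1)--(A3). The present method does so too. Let $\rho=\rho_n$ and $0<M_1<M_0$. Then the relative error in \eqref{eq:saddle} is
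\[
O\big(\rho^\alpha(\log\rho^{-1})^{1-k}+\rho^{M_1}\big).
\]
In \cite{OY} the second term is $\rho^{M_1-\alpha/2}(\log\rho^{-1})^{(k-1)/2}$.

To prove this, choose $0<\delta\leq\alpha/7$ with $M_1+\delta<M_0$, and $L\geq1$ with $(2L-1)\delta\geq M_1$. Take $N$ with $\sum_{m\mid N}f(m)\geq2KL$. The exponents in \eqref{eq:first} and \eqref{eq:second} may then be multiplied by $L$, so $|G_j(x)|\ll(1+x^2)^{-L}$. Thus the range $|x|>\rho^{-\delta}$ contributes $O(\rho^{M_1})$ to each integral in \eqref{eq:cauchy}.

Now let $|x|\leq\rho^{-\delta}$, so that $x/B\to0$ uniformly. For $j\neq0$, take a prime $p$ dividing $N/\gcd(j,N)$. By (A3), some finite set of integers not divisible by $p$ has total weight at least $M_1+\delta$. The corresponding factors of \eqref{eq:product} give $|G_j(x)|\ll\rho^{M_1+\delta}$, so this range also contributes $O(\rho^{M_1})$. For $j=0$, put $\eta:=1/(\rho B)\ll\rho^{\alpha/2}$. One more term of the Taylor expansion, with \eqref{eq:derivatives} for $\ell=4$, gives
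\[
G_0(x)=e^{-x^2/2}\big(1+i\lambda x^3+O(\eta^2(x^4+x^6))\big),\qquad\lambda:=\frac{|\Psi'''(\rho)|}{6B^3}\ll\eta.
\]
Since $\xi=0$, the odd term integrates to zero. The integral is therefore $\sqrt{2\pi}+O(\eta^2)$, and $\eta^2\ll\rho^\alpha(\log\rho^{-1})^{1-k}$.

\subsection{}
The preprint \cite[Theorem~2]{Gra} states that the local limit theorem requires $\sum_{m\leq n,\,p\nmid m}f(m)$ to grow at least like $\log n$. Theorem~\ref{thm:local} is not compatible with that assertion of necessity. Neither is the example $\Lambda=\{1\}\cup2\mathbb N$ from \cite[Section~5]{DT}. There $p_f(n)=\sum_{m\leq n/2}p(m)$, and summing the Hardy--Ramanujan formula gives $p_f(n)\sim e^{\pi\sqrt{n/3}}/(2\pi\sqrt n)$, in agreement with Theorem~\ref{thm:explicit}(i).

\end{document}
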